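# Four weights suffice for the Borel 1–2–3 problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every locally finite Borel graph without isolated edges has a Borel edge weighting with weights in $\{1,2,3,4\}$ in which adjacent vertices receive different sums. The best previous bound was five. We also show that three weights suffice when the maximum degree is at most four and there are no cycles of length three or five. This answers a question of Chen and Dai on free Borel actions of $\mathbb F_2$.

## 1. Introduction

All graphs are simple and locally finite. A *$k$-weighting* of $G=(V,E)$ is a map $w:E\to\{1,\dots,k\}$. It is *proper* if the sums $s(v)=\sum_{e\ni v}w(e)$ differ at the two ends of every edge. A graph with an isolated edge has no proper weighting.

**Previous results.** Karoński, Łuczak and Thomason [KLT] conjectured that every finite graph without isolated edges has a proper 3-weighting. Kalkowski, Karoński and Pfender [KKP] proved the bound 5, and Przybyło [Pr] proved the bound 4 for regular graphs. Keusch proved the bound 4 in general [K1], and then the conjecture [K2].

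Chen and Dai [CD] asked for Borel weightings of Borel graphs. Their main theorem, the best general bound we know of, says that five weights suffice. They obtained four weights for regular graphs and for Borel 3-colorable graphs. They obtained three weights under further hypotheses, for example for forests with a Borel selection of finitely many ends.

**New results.**

> **Theorem A.** Every locally finite Borel graph without isolated edges has a Borel proper 4-weighting.

> **Theorem B.** Let $G$ be a Borel graph of maximum degree at most 4, with no isolated edges and no cycles of length 3 or 5. Then $G$ has a Borel proper 3-weighting.

Theorem A assumes neither regularity nor a bound on the degrees. Theorem B applies to the standard Schreier graph of every free Borel action of $\mathbb F_2$, so it answers [CD, Question 5.2] affirmatively. Its bound is optimal, since two weights do not suffice for the free part of the Bernoulli shift of $\mathbb F_2$ [CD, Example 3.7]. The optimal bound for all locally finite Borel graphs is therefore 3 or 4. We do not decide which.

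**Method and credit.** Keusch's proofs use maximum cuts and integral flows. They do not transfer to Borel graphs, where even a locally optimal Borel cut may fail to exist [Pe]. We give a different, local proof of the bound 4.

We start from Kalkowski's method [Ka], in which each processed vertex keeps one unit of slack. As in [Pr], the slack is stored on an edge leading to a set of *centers*. These are chosen greedily, much like the independent set in [K2]. The difficulty is to separate each center from its neighbors, and [Pr] and [CD] use regularity for this.

We instead process the centers twice, in opposite orders. Around each center we reserve a matching, which lets us adjust the center in the second pass. A König vertex cover of the same size limits the values that its neighbors take in the first pass.

Discarding edges whose ends have very different degrees, and splitting the degrees into alternating scales, are ideas from the treatment of forests in [CD]. Theorem B builds on the technique of prescribing sums modulo 3 from [KLT].

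## 2. Sweeps

We use two standard facts.

- A locally finite Borel graph has a Borel proper $\mathbb N$-coloring and a Borel maximal independent set. If its degrees are bounded, it has a finite Borel proper coloring [KST, Propositions 4.2, 4.5, 4.6].
- Choices from nonempty finite sets specified by Borel conditions can be made in a Borel way, by the Lusin–Novikov theorem [Ke, Theorem 18.10]. All local choices below are of this kind.

Call a Borel graph *tame* if there is a Borel map $\ell:V\to\mathbb N$ such that $|\ell(u)-\ell(v)|\le1$ on every edge and the degrees are bounded on each set $\ell^{-1}(i)$. Graphs of bounded degree are tame. A *chain* is a sequence of vertices in which consecutive terms are at distance at most 20.

**Lemma 1.** Let $G$ be tame and let $\delta:V\to\mathbb N$ be bounded and Borel. There is a Borel linear order $\prec$ on $V$ such that $\delta(u)<\delta(v)$ implies $u\prec v$, and no infinite chain is strictly increasing or strictly decreasing.

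*Proof.* Put $b=\lfloor \ell/20\rfloor$. For each $i$, join two vertices of $b^{-1}(i)$ if their distance in $G$ is at most 20. This graph has bounded degree, so it has a finite Borel proper coloring $c_i$. Order $V$ lexicographically by
$$\bigl(\delta(v),\ b(v)\bmod 2,\ c_{b(v)}(v)\bigr),$$
breaking ties by any Borel linear order.

Along an infinite strictly monotone chain, the first two coordinates are eventually constant. Since $b$ changes by at most 1 between consecutive terms, $b$ is eventually equal to some $i$. From then on $c_i$ is strictly monotone, which is impossible. ∎

A *step at $v$* is a Borel operation that reads and changes data only in the ball of radius 10 around $v$. Given an order as in Lemma 1, we can perform one step at each vertex in increasing order, as follows.

Let the rank of $v$ be the greatest length of a strictly decreasing chain starting at $v$. This is finite by König's infinity lemma, and it is a Borel function of $v$. In round $i$, perform the steps at all vertices of rank $i$; their balls are pairwise disjoint. Any two steps whose balls meet are then performed in the order $\prec$. Each vertex or edge is affected by finitely many steps, so the final data are well defined and Borel.

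We call this an *increasing sweep*. *Decreasing sweeps* are defined symmetrically.

**Markers.** Suppose every component has at least three vertices. Fix a Borel set $Z$ that is maximal among sets of vertices of degree at least 2 with pairwise distances greater than 10. Every vertex is within distance 11 of $Z$. For each $z\in Z$, fix two distinct neighbors $z',z''$.

## 3. Four weights on tame graphs

We prove a stronger statement for tame graphs, allowing arbitrary offsets.

**Theorem 2.** Let $G$ be a tame Borel graph in which every component has at least three vertices, and let $h:V\to\mathbb Z$ be Borel. There is a Borel 4-weighting $w$ such that
$$s(v)=h(v)+\sum_{e\ni v}w(e)$$
is a proper coloring of $G$.

Throughout the proof, $w$ and $s$ denote the current weights and sums.

### 3.1. Centers and children

Attach a *root* to each $z\in Z$. If one of $z,z',z''$ lies in a triangle, the root consists of one such vertex. Otherwise the root is the induced path $z'zz''$, called a *path root*. Distinct roots are at distance at least 9.

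Let $\delta$ be the distance to the union of the roots, and take $\prec$ from Lemma 1. In each path root, name the ends so that $z'\prec z''$.

Declare all root vertices to be *centers*. In an increasing sweep, make each other vertex a center if none of its neighbors is yet a center. Let $B$ be the set of non-centers. The only edges between centers are those of the path roots. A center outside the path roots is called *ordinary*.

Each $u\in B$ is adjacent to a center. Let $p(u)$ be the least such center, and call $u$ a *child* of $p(u)$. A vertex $x\in B$ is *old for* a center $r$ if $p(x)\prec r$. Every neighbor of an ordinary center $r$ is either a child of $r$ or old for $r$. Moreover:

$$\text{every ordinary center lies in a triangle or has an old neighbor.}\tag{1}$$

Indeed, an ordinary center that forms a root lies in a triangle. Any other ordinary center $r$ has a neighbor $y$ with $\delta(y)<\delta(r)$. This $y$ is not a center, so it already had a center neighbor at its own turn. Hence $p(y)\prec y\prec r$.

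### 3.2. The plan at an ordinary center

Fix an ordinary center $r$. The following choices are made before any weights are assigned, and "old" means old for $r$.

Among the edges inside $N(r)$ having at least one end that is a child of $r$, choose a maximal matching $M$. Define:

- $O$, the set of old neighbors of $r$ not covered by $M$;
- $U$, the set of children of $r$ not covered by $M$;
- $X$, the set of old vertices outside $N(r)$ that have a neighbor in $U$.

Choose a maximum matching $L$ in the finite bipartite graph of edges between $U$ and $X$. The edges of $M\cup L$ are called *reserved*. Put
$$q=|M|,\qquad n=|O|+|L|.$$
By (1), $q=0$ implies $O\ne\emptyset$.

Let $U^*\subseteq U$ and $X^*\subseteq X$ consist of the vertices reachable by $L$-alternating paths from the vertices of $U$ not covered by $L$. Paths of length zero are allowed. As in the proof of König's theorem, the following hold:

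- every neighbor in $X$ of a vertex of $U^*$ lies in $X^*$;
- $L$ covers $U\setminus U^*$;
- $L$ matches $X^*$ bijectively to the covered vertices of $U^*$, because there is no augmenting path.

Hence $Q=(U\setminus U^*)\cup X^*$ has exactly $|L|$ elements.

If $q\ge1$, put $S=V(M)\cup Q\cup O$. If $q=0$, choose $y_0\in O$ and put $S=Q\cup(O\setminus\{y_0\})$. Then
$$|S|=2q+n\quad\text{if }q\ge1,\qquad |S|=n-1\quad\text{if }q=0.\tag{2}$$
The set $S$ has the following property:

$$\text{if }x\text{ is old or a child of }r\text{, and }x\text{ has a neighbor in }U^*\text{, then }x\in S.\tag{3}$$

Indeed, if $x\in N(r)$, then $x\in V(M)$ by maximality of $M$. Otherwise $x\in X$, and so $x\in X^*$.

List the children of $r$ as follows. Those outside $U^*$ come first. Then come the vertices of $U^*$, in nonincreasing order of the length of a shortest alternating path reaching them.

For each $ux\in L$ with $u\in U^*$, choose a shortest alternating path to $u$. It ends with $u^+,x,u$ for some $u^+\in U^*$, and $u^+$ is listed after $u$. Call $xu^+$ the *spare edge* of $u$. Spare edges are not reserved, and distinct vertices $u$ have distinct spare edges.

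Finally, say that an edge $xy$ inside $B$ *belongs to* the larger of $p(x)$ and $p(y)$. All reserved and spare edges in the plan at $r$ belong to $r$. Thus different plans never share such an edge.

### 3.3. An arithmetic lemma

Let $F\subseteq\mathbb Z$ be finite. Call $Y\subseteq\mathbb Z\setminus F$ *$j$-dense* if it meets every interval that has at least $j$ elements outside $F$.

**Lemma 3.**

(a) For every integer $a$ there is a 2-dense $Y$ such that $a\in F\cup Y$ and $F\cup Y$ contains no $|F|+2$ consecutive integers.

(b) If $q\ge1$ and $|F|\le2q$, there is a 4-dense $Y$ such that $F\cup Y$ contains no arithmetic progression with difference 2 and $2q+1$ terms.

*Proof.* (a) Take every other element of $\mathbb Z\setminus F$, including $a$ if $a\notin F$. An interval with at least two elements outside $F$ then contains both an element of $Y$ and an element outside $F\cup Y$.

(b) Suppose first that $F$ lies in one parity class. Let $Y$ be a residue class modulo 4 of the opposite parity. It is 4-dense. A progression of the stated kind has a single parity, and it is contained neither in $F$ nor in $Y$.

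Otherwise each parity class $P$ contains at most $2q-1$ elements of $F$. For each of the two classes $P$, put every other element of $P\setminus F$ into $Y$. An interval with three elements outside $F$ contains two successive elements of some $P\setminus F$, so it meets $Y$. A progression of the stated kind also contains two successive elements of some $P\setminus F$, and one of them is outside $Y$. ∎

### 3.4. The first sweep: the children

Give all spare edges weight 3 and all other edges weight 2. In an increasing sweep, the step at each center *settles* its children one at a time. A settled vertex $x$ receives a value $f(x)$ and a pair $I(x)$ of consecutive integers in $\{1,2,3,4\}$. We maintain three conditions.

- **(I1)** $s(x)=f(x)$ from the time $x$ is settled.
- **(I2)** Adjacent settled vertices have different values.
- **(I3)** $w(xp(x))\in I(x)$ until $p(x)$ is finalized in §3.5 or §3.6.

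Let $x$ be settled, with $p(x)$ not yet finalized. Let $e\ne xp(x)$ be an edge at $x$ of weight 2 or 3. To *toggle $x$ along $e$* is to switch $w(xp(x))$ to the other element of $I(x)$ and change $w(e)$ by the opposite amount. This keeps all weights in $\{1,2,3,4\}$, preserves $s(x)$ and (I3), and changes $w(e)$ by $\pm1$.

A *unit move* at $v$ is an optional modification that changes $s(v)$ by $+1$ or by $-1$. Whatever their signs, $m$ unit moves on pairwise disjoint edge sets make $m+1$ consecutive values of $s(v)$ available.

**Children of a path root.** Choose $w(up(u))$ so that $s(u)\equiv0,1,2\pmod4$ according as $p(u)=z,z',z''$. Put $f(u)=s(u)$, and let $I(u)$ be any consecutive pair containing the chosen weight.

Since $z,z',z''$ lie in no triangle, adjacent children of this root have different parents, and hence different values. All their other neighbors in $B$ are children of later, ordinary centers.

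**Children of an ordinary center $r$.** Treat them in the listed order. Let $u$ be the current child and let $k$ be its number of settled neighbors. Each of these neighbors is old or is a previously listed child of $r$. The following modifications are available.

1. For each settled neighbor $x$ with $xu$ not reserved, we may toggle $x$ along $xu$.
2. If $u$ is covered by $M\cup L$, we may raise $w(ur)$ from 2 to 3. In this case we set $I(u)=\{2,3\}$.
3. If $u$ is not covered by $M\cup L$, we may give $ur$ any of the four weights. We then let $I(u)$ be a consecutive pair containing that weight.
4. If $u\in U^*$ and $ux\in L$, we may change $(w(xu),w(xu^+))$ from $(2,3)$ to $(3,2)$.

These modifications are legitimate. An edge $xu$ in item 1 can have changed earlier only as a spare edge in item 4, so its weight is 2 or 3. The two edges in item 4 are still untouched, because $xu$ is reserved and $u^+$ comes after $u$. The modifications use disjoint edge sets and preserve the sums of all settled vertices.

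At most one reserved edge of the plan at $r$ meets $u$. The available values of $s(u)$ therefore form an interval $J_u$ with
$$
|J_u|\ge
\begin{cases}
k+1&\text{if }u\notin U^*,\\
k+2&\text{if }u\in U^*\text{ is covered by }L,\\
k+4&\text{if }u\in U^*\text{ is not covered by }L.
\end{cases}\tag{4}
$$

For each child $u\notin U^*$, choose $f(u)\in J_u$ different from the values of its $k$ settled neighbors, and realize it as $s(u)$.

Once these children are settled, all of $S\cup O$ is settled. Put $F=f(S)$ and choose $Y$ as follows.

- If $n\ge1$, use Lemma 3(a), with $a=f(y_0)$ if $q=0$ and with $a=0$ otherwise.
- If $n=0$, then $q\ge1$ and $|F|\le2q$. Use Lemma 3(b).

We claim that each $u\in U^*$, at its turn, can be settled with $f(u)\in F\cup Y$.

If $J_u$ contains an element of $F$ that is not the value of a settled neighbor, use it. Otherwise $|J_u\cap F|\le k$. By (4), $J_u$ then has at least two elements outside $F$. If $n=0$, it has at least four, since $L=\emptyset$. In either case $J_u$ meets $Y$. By (3), all settled neighbors of $u$ have values in $F$, so any element of $J_u\cap Y$ can be used. This proves the claim.

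Write $W_r=F\cup Y$. Every neighbor of $r$ lies in $S\cup U^*$ or equals $y_0$. Hence
$$f(N(r))\subseteq W_r.\tag{5}$$

After this sweep all of $B$ is settled, and $f$ is a proper coloring of $G[B]$.

### 3.5. The second sweep: the ordinary centers

Finalize the ordinary centers in a decreasing sweep. At the turn of $r$ the following moves are available.

- **(a)** For $y\in O$, toggle $y$ along $yr$.
- **(b)** For $ux\in L$ with $u\in U$, toggle $x$ along $xu$, and change $w(ur)$ so as to restore $s(u)$.
- **(c)** For $uv\in M$, choose $\varepsilon\in\{-1,0,1\}$, add $\varepsilon$ to $w(ru)$ and $w(rv)$, and subtract $\varepsilon$ from $w(uv)$.

We check that these moves are legitimate. In both sweeps, an edge inside $B$ changes only at the center to which it belongs. So the edges of $M$ still have weight 2, and those of $L$ have weight 2 or 3. An edge from $r$ to an old neighbor has not yet changed, so it has weight 2. For a child $u$ covered by $M\cup L$, (I3) gives $w(ur)\in\{2,3\}$. Finally, each toggled vertex is old, so its parent has not been finalized. Thus all toggles are defined and all weights stay in $\{1,2,3,4\}$.

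The moves use pairwise disjoint edge sets, because $M$ and $L$ are matchings and the sets $V(M),O,U,X$ are pairwise disjoint. They preserve all sums in $B$, and they preserve (I3) for the children of other centers. Apart from $s(r)$, they change only sums at centers smaller than $r$.

Moves (a) and (b) are $n$ unit moves at $r$. Moves (c) together change $s(r)$ by any chosen even number in $[-2q,2q]$.

- If $n\ge1$, then $4q+n+1$ consecutive values of $s(r)$ are available. By (2), this number is at least $|F|+2$.
- If $n=0$, the available values form a progression with difference 2 and $2q+1$ terms.

In both cases Lemma 3 lets us choose $s(r)\notin W_r$. By (5), $r$ now differs from all its neighbors. No subsequent step changes $s(r)$.

### 3.6. The path roots

Consider a path root $z'zz''$. The vertex $z$ has no common neighbor with $z'$ or $z''$, and $z'\prec z''$. So the neighbors in $B$ of $z$, $z'$ and $z''$ have residues modulo 4 in $\{0\}$, $\{1\}$ and $\{1,2\}$, respectively.

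First choose $w(zz'')$ so that
$$s(z'')\not\equiv1,2\pmod4,\qquad s(z)\ne s(z').$$
This excludes at most three weights, and neither condition depends on $w(zz')$. Then choose $w(zz')$ so that
$$s(z')\not\equiv1\pmod4,\qquad s(z)\not\equiv0\pmod4,\qquad s(z)\ne s(z'').$$
Again at most three weights are excluded. No sum outside the root changes.

Now the two ends of every edge have different sums. The weighting is Borel by §2. This proves Theorem 2. ∎

## 4. Proof of Theorem A

Discard the isolated vertices of $G$, and write $d$ for the degree in $G$. Let $H$ be the spanning subgraph consisting of the edges $uv$ with $d(u)\le4d(v)$ and $d(v)\le4d(u)$. The map $\ell=\lfloor\log_4d\rfloor$ shows that $H$ is tame.

The ends of an edge outside $H$ are distinguished by every 4-weighting. Indeed, if $d(u)>4d(v)$, then
$$s(u)\ge d(u)>4d(v)\ge s(v).$$

We first weight the edges outside $H$. Let $h(v)$ denote the total weight of these edges at $v$. We arrange that
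$$h(u)\ne h(v)\quad\text{for every isolated edge }uv\text{ of }H.\tag{6}$$

For such an edge, let $D_{uv}$ be the finite set of edges outside $H$ that meet $u$ or $v$. It is nonempty, because $G$ has no isolated edges. Each of its members meets exactly one of $u,v$, and each edge of $G$ lies in at most two of the sets $D_{uv}$.

Join two edges outside $H$ if they lie in a common $D_{uv}$. This gives a locally finite Borel graph. Take a Borel proper $\mathbb N$-coloring of it, and assign weights one color at a time. When an edge is the last member of some $D_{uv}$ to be weighted, the condition $h(u)\ne h(v)$ forbids at most one weight. So at most two weights are forbidden for any edge, and (6) can be achieved.

Give each isolated edge of $H$ weight 1. By (6), its ends have different sums. On the union of the components of $H$ with at least three vertices, apply Theorem 2 with offset $h$. Together these weights form a Borel proper 4-weighting of $G$. ∎

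## 5. Proof of Theorem B

Discard the isolated vertices and take markers as in §2. We properly color some of the vertices by $\mathbb Z_3$ and make their sums congruent to their colors. Each remaining vertex outside the roots then chooses between two possible sums.

### 5.1. A partial coloring

For $z\in Z$ put $A_z=N(z')\cup N(z'')$. Since there are no cycles of length 3 or 5, the set $A_z$ is independent and contains neither $z'$ nor $z''$. In this section the *root* at $z$ is $A_z\cup\{z',z''\}$. Distinct roots are disjoint and nonadjacent. Take $\prec$ from Lemma 1, with $\delta$ the distance to the union of the roots.

Give all vertices of the sets $A_z$ color $0$, and leave $z',z''$ uncolored. In an increasing sweep, treat each vertex $v$ outside the roots as follows.

1. If all three colors occur on earlier neighbors of $v$, leave $v$ uncolored and call it *exceptional*.
2. Otherwise, if $v$ has an earlier colored neighbor, choose one as its *parent*. Give $v$ a color absent from its earlier neighbors.
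3. Otherwise, choose a neighbor $u$ with $\delta(u)<\delta(v)$ as its parent. Then $u$ is exceptional, so its three other neighbors are colored and precede it. Give $v$ a color different from that of the largest of these three.

This defines a proper partial coloring $c$. Every colored vertex outside the roots has a *parent edge*, leading to a smaller vertex.

For an exceptional vertex $u$, list its colored neighbors as $x_1\prec x_2\prec x_3$, followed by $x_4$ if there is a fourth. We use three observations.

- The vertices $x_1,x_2,x_3$ precede $u$, so $ux_1,ux_2,ux_3$ are not parent edges.
- If $ux_4$ is a parent edge, then $c(x_4)\ne c(x_3)$, by rule 3.
- The two largest colored neighbors of $u$ lie outside the roots. This holds because root vertices come first, while $u$ has at least two neighbors of nonzero color.

An exceptional vertex has at most one exceptional neighbor, and it is not adjacent to any $z'$ or $z''$.

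### 5.2. Instructions for exceptional vertices

Start with all weights equal to 2. We perform a decreasing sweep over the colored vertices outside the roots. At the turn of $v$, all edges at $v$ become final and $s(v)\equiv c(v)\pmod3$. The main operation of a turn is described in §5.3. Here we attach instructions to the start or the end of certain turns. All congruences are modulo 3.

For an exceptional vertex $u$, let $t(u)$ be the total weight of its edges other than $ux_1,ux_2$. By choosing these two weights we can give $s(u)$ any value from $t(u)+2$ to $t(u)+6$. Hence:

$$\text{if }t(u)\not\equiv\gamma-1,\text{ then two available values of }s(u)\text{ are congruent to }\gamma.\tag{7}$$

**Case 1: $u$ has no exceptional neighbor, and either $x_4$ does not exist or $c(x_4)\ne c(x_3)$.**

Choose $\gamma\notin\{c(x_1),c(x_2)\}$. Exactly one neighbor $y$ of $u$ has color $\gamma$, and it is $x_3$ or $x_4$.

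At the start of the turn of $x_3$, set $w(ux_3)$ so that $t(u)\not\equiv\gamma-1$. At the end of that turn $s(y)$ is final. Use (7) to set $w(ux_1),w(ux_2)$ so that $s(u)\equiv\gamma$ and $s(u)\ne s(y)$.

**Case 2: $c(x_4)=c(x_3)=\gamma$.**

Here $x_1,x_2$ have the other two colors, and $ux_4$ is not a parent edge. Before the sweep, give $ux_4$ the weight $g\equiv\gamma$. At the start of the turn of $x_3$, the sum $s(x_4)$ is final.

Suppose $s(x_4)\ne g+6$. Setting $w(ux_3)=1$ makes the sums $g+3,g+6$ available at $u$, and setting $w(ux_3)=3$ makes $g+6,g+9$ available. Choose a setting whose pair omits $s(x_4)$. At the end of the turn, set $w(ux_1),w(ux_2)$ to realize a member of that pair different from $s(x_3)$.

Suppose instead that $s(x_4)=g+6$. Then call $u$ *tied to $x_3$*. In the main operation at $x_3$, the edges $ux_1,ux_2,ux_3$ will all receive weight 1 ($u$ is *low*) or all receive weight 3 ($u$ is *high*). So $s(u)$ will be $g+3$ or $g+9$, and the only possible conflict is with $x_3$. It is avoided in §5.3.

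**Case 3: $u$ has an exceptional neighbor $\bar u$.**

Let $\bar x_1\prec\bar x_2\prec\bar x_3$ be the colored neighbors of $\bar u$. Each of $u,\bar u$ has exactly one neighbor of each color. There are no triangles, so $x_2\ne\bar x_2$. Name the pair so that $\bar x_2\prec x_2$.

If $c(x_3)\ne c(\bar x_3)$, keep $w(u\bar u)=2$ and treat both vertices as in Case 1. Their sums then have different residues.

Otherwise $c(x_2)\ne c(\bar x_3)$. We give $u$ the residue $c(x_2)$ and $\bar u$ the residue $c(\bar x_3)$. Keep $w(ux_2)=2$. Before the sweep, set $w(ux_3)$ and $w(\bar u\bar x_3)$ so that
$$w(ux_3)+4\equiv c(x_2),\qquad w(\bar u\bar x_3)\equiv c(\bar x_3)-1.$$

At the end of the turn of $x_2$, set $(w(u\bar u),w(ux_1))$ to $(1,1)$ or $(2,3)$. These give two different sums at $u$, both congruent to $c(x_2)$. Choose one different from $s(x_2)$.

The turn of $\bar x_2$ comes later. At its start $s(\bar x_3)$ is final, and $t(\bar u)\not\equiv c(\bar x_3)-1$ because $w(u\bar u)\in\{1,2\}$. At that moment, use (7) to make $s(\bar u)\equiv c(\bar x_3)$ and $s(\bar u)\ne s(\bar x_3)$.

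### 5.3. The main operation at a colored vertex

Consider the turn of $v$, after the instructions attached to its start. By §5.2 and the order of the sweep, all edges at $v$ are now final except its parent edge and the edges to the vertices tied to $v$. Suppose there are $j\ge0$ tied vertices. Each such $u$ has a low sum $\lambda_u$ and a high sum $\lambda_u+6$.

If exactly $i$ of them are high, there is a unique weight for the parent edge that makes $s(v)\equiv c(v)$. Let $T_i$ be the resulting sum. Making one more vertex high adds 2 to $s(v)$, and the parent weight changes by at most 2. Hence $T_i-T_{i-1}\le4$.

Let $\alpha_i$ count the tied vertices with $\lambda_u=T_i$, and let $\beta_i$ count those with $\lambda_u+6=T_i$. To avoid conflicts with $T_i$, the former must be high and the latter low. These two sets are disjoint, so it suffices to find $i$ with
$$\alpha_i\le i,\qquad \beta_i\le j-i.$$

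Take the least $i\ge 0$ with $\alpha_i\le i$; it exists because $\alpha_j\le j$. If $i=0$, the second inequality is automatic. Otherwise $\alpha_{i-1}\ge i$. No vertex counted by $\alpha_{i-1}$ is counted by $\beta_i$, because $T_i\ne T_{i-1}+6$. Hence $\beta_i\le j-i$.

Choose the high vertices and the parent weight accordingly. This completes the description of the sweep.

### 5.4. The roots

After the sweep, only the edges inside the roots remain to be chosen. For each $y\in A_z\setminus\{z\}$, adjust one edge from $y$ to $\{z',z''\}$ so that $s(y)\equiv0$.

Exactly three pairs $(w(zz'),w(zz''))$ make $s(z)\equiv0$, and each coordinate takes all three values among them. One pair gives $s(z')\equiv0$, and one gives $s(z'')\equiv0$. Choose a pair that does neither.

Every colored vertex now has sum congruent to its color, so adjacent colored vertices differ. The vertices $z',z''$ have nonzero residues, while all their neighbors have residue 0. Every exceptional vertex differs from all its neighbors by §§5.2–5.3. The weighting is Borel by §2. ∎

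## 6. A distributed consequence

**Corollary 4.** Fix $\Delta$. On $n$-vertex graphs of maximum degree at most $\Delta$ without isolated edges, a proper 4-weighting can be computed deterministically in $O(\log^* n)$ rounds of the LOCAL model.

*Proof.* In $O(\log^*n)$ rounds, Linial's algorithm [Li] finds a coloring in which distinct vertices at distance at most 20 have different colors, using a number of colors that depends only on $\Delta$. Use it to choose $Z$ greedily, to define the order of Lemma 1 with $\ell=0$, and to make all local choices lexicographically. The ranks in every sweep are then bounded in terms of $\Delta$. So the construction of §3, with $h=0$, takes a bounded number of further rounds. ∎
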